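\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bbm,hyperref}
\usepackage[letterpaper,left=1.2in,right=1.2in,top=1.2in,bottom=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Zig}{\mathsf{Z}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bk}{{\boldsymbol{k}}}
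\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Affine zigzag algebras and intertwiners]{{\bf Affine zigzag algebras and normalized intertwiners for KLR algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Muth described the imaginary strata of KLR algebras of affine
${\tt ADE}$ types by identifying a certain endomorphism algebra with an affine
zigzag algebra. We give a short proof of this isomorphism over an arbitrary
commutative ring. It is uniform in the type and needs neither diagram
calculations nor a computer. We show that the normalized intertwiner of two
minuscule standard modules has a simple pole, whose residue has to be a multiple
of the Casimir element of the zigzag algebra. Squaring the intertwiner shows
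that the multiple is $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the KLR algebras $R_\theta$ of untwisted affine ${\tt ADE}$
type, with the geometric choice of parameters. A convex preorder on the positive
roots leads to a stratification of these algebras, see \cite{McN,KMStrat}. The
strata attached to the multiples of the null root $\de$ are governed by the
semicuspidal quotients $C_{n\de}$ of $R_{n\de}$. Kleshchev and Muth \cite{KM}
described them by means of affine zigzag algebras, and our purpose is to give a
short proof of their theorem.

The statement requires some notation. Let $\Gamma'$ be the Dynkin diagram with
the affine vertex removed, $\Zig$ its zigzag algebra \cite{HK}, and
$\Zig_n^\aff$ the corresponding affine zigzag algebra of rank $n$. Let $\De_\de$
be the basic projective generator for $C_\de$, and let $\De_\de^{\circ n}$ be
the $R_{n\de}$-module induced from $n$ copies of it.

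\vspace{2mm}
\noindent{\bf Theorem A} (Kleshchev--Muth){\bf .}
{\em Let $\kk$ be any commutative unital ring, and let the convex preorder be
balanced. For every $n\geq1$, the graded $\kk$-algebras
$\End_{R_{n\de}}(\De_\de^{\circ n})^\op$ and $\Zig_n^\aff$ are isomorphic. For
$n=1$ this reads $\End_{R_\de}(\De_\de)^\op\cong\kk[z]\otimes\Zig$.}
\vspace{2mm}

We prove this as Theorem~\ref{TMain}. The resulting Morita equivalence between
$C_{n\de}$ and $\Zig_n^\aff$ is Corollary~\ref{CMorita}.

The proof in \cite{KM} starts from a table of special words for each type and
takes its symmetric group action from the imaginary Schur--Weyl duality of
\cite{KMSW}. The commutation relations then rest on two identities, which are
established by long diagram calculations in types ${\tt A}$ and ${\tt D}$ and by
computer in type ${\tt E}$. Other arguments are known for parts of the theorem.
McNamara and Tingley \cite{MT} treat $n=1$ in characteristic zero, for all convex
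orders, using face functors. Maksimau and Minets \cite{MM} give a geometric proof
in type ${\tt A}_1^{(1)}$. In type ${\tt A}$, Evseev \cite{E} obtains the related
wreath products from RoCK blocks, and Murata \cite{Mu} computes degree zero
endomorphisms for arbitrary parameters.

Our argument does not compute the commutation relations, but shows that they have
only one possible form. Take $n=2$ and put $u=z_1-z_2$. After inverting $u$, the
standard intertwiner can be normalized to an element $\tau$ which interchanges
the two copies of $\kk[z]\otimes\Zig$ and differs from the crossing of the two
blocks of strands by a lower term. This property alone forces $\tau$ to have at
most a simple pole, with residue $-\la\Omega$, where $\Omega\in\Zig\otimes\Zig$
is the Casimir element and $\la$ is a scalar. On the other hand, $\tau^2$ is an
explicit product, which collapses to $1-\Omega^2/u^2$ because $\de$ is orthogonal
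to all roots. The element $\tau+\la\Omega/u$ has no pole, so neither has its
square, and this gives $\la=\pm1$. The braid relations then hold for degree
reasons.

The intertwiners are taken from Kang, Kashiwara and Kim \cite{KKK}, and were
already used in this setting in \cite{KMSW,KM,E}. Passing between a Coxeter
generator and an intertwiner by adding a polar term is a classical device for
affine Hecke algebras; see \cite{Sa,Mi} for algebras of wreath product type. For
$n=1$ we follow the plan of \cite[\S5]{KM}, namely a spanning set and a faithful
representation extending the homogeneous modules of \cite{KR}, but replace the
tables by one inequality for roots. The only results on KLR algebras quoted in
the proof of Theorem A are the basis theorem and the formal properties of
intertwiners. Both are stated in \S\ref{SSKLR}.

\section{Preliminaries}

\subsection{Basic notation}
Algebras and modules are $\Z$-graded over a commutative unital ring $\kk$, and
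$\End$ includes endomorphisms of all degrees. The symmetric group $\Si_n$ has
simple transpositions $s_1,\dots,s_{n-1}$ and length function $\ell$. It acts on
words and on tensor powers by permuting places; on tensors we write
$b\mapsto{}^wb$. When $n=2$ we put $s:=s_1$.

\subsection{Affine root system}
Let $(\cc_{ij})_{i,j\in I}$ be a Cartan matrix of untwisted affine ${\tt ADE}$
type, with affine vertex $0$, simple roots $\al_i$, and bilinear form
$(\al_i,\al_j)=\cc_{ij}$. The set $I':=I\setminus\{0\}$ is the vertex set of the
tree $\Gamma'$. We call $i,j\in I$ {\em neighbors} if $\cc_{ij}=-1$. Write
$\de=\sum_im_i\al_i$ and $d:=\sum_im_i$. Then $m_0=1$, and $(\de,\al_i)=0$ for
all $i$. We have $d=2$ in type ${\tt A}_1^{(1)}$. In all other types $d>2$ and
$\cc_{ij}\geq-1$ for all $i,j$.

Let $\Phi_+$ be the set of positive roots and $\Phi'_+$ the set of positive roots
of $\Gamma'$. The positive roots of height less than $d$ are the $\be$ and the
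$\de-\be$ with $\be\in\Phi'_+$. For $\ga\in\Phi'_+$ and $k\in I'$ we have the
standard fact
\begin{equation}\label{ERoot}
(\ga,\al_k)\geq-1,\quad\text{with equality if and only if }\ga+\al_k\in\Phi'_+.
\end{equation}
Equality holds for some $k$ unless $\ga$ is the highest root $\de-\al_0$.

A total preorder $\preceq$ on $\Phi_+$ is {\em convex} if
$\be\preceq\be+\ga\preceq\ga$ whenever $\be\preceq\ga$ and $\be+\ga\in\Phi_+$,
and two distinct roots are equivalent exactly when both are imaginary. We fix a
convex preorder which is {\em balanced}, meaning that $\al_i\succ\de$ for all
$i\in I'$.

\subsection{KLR algebras}\label{SSKLR}
Put $Q_{ii}:=0$ and $Q_{ij}(u,v):=\eps_{ij}(u-v)^{-\cc_{ij}}$ for $i\neq j$. Here
$\eps_{ij}=1$ if $\cc_{ij}=0$, $\eps_{ij}=-1$ if $\cc_{ij}=-2$, and for neighbors
the $\eps_{ij}$ are any signs with $\eps_{ji}=-\eps_{ij}$. These are the
parameters of \cite{KM}. In all cases
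\begin{equation}\label{ESigns}
\eps_{ij}\eps_{ji}=(-1)^{\cc_{ij}}\qquad(i\neq j).
\end{equation}

Let $\theta$ be a sum of $N$ simple roots, and let $I^\theta$ be the set of words
$\bi=i_1\cdots i_N$ with $\sum_r\al_{i_r}=\theta$. The algebra $R_\theta$ is
generated by orthogonal idempotents $1_\bi$ ($\bi\in I^\theta$) with sum $1$,
elements $y_1,\dots,y_N$ commuting with each other and with the $1_\bi$, and
elements $\psi_1,\dots,\psi_{N-1}$ with $\psi_r1_\bi=1_{s_r\bi}\psi_r$, subject to
\begin{gather}
(y_t\psi_r-\psi_ry_{s_r(t)})1_\bi=\de_{i_r,i_{r+1}}(\de_{t,r+1}-\de_{t,r})1_\bi,
\label{RDot}\\
\psi_r^21_\bi=Q_{i_r,i_{r+1}}(y_r,y_{r+1})1_\bi,\label{RQuad}\\
\psi_r\psi_t=\psi_t\psi_r\qquad(|r-t|>1),\label{RFar}\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi
=\de_{i_r,i_{r+2}}
\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_\bi.
\label{RBraid}
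\end{gather}
The degrees of $1_\bi$, $y_r$ and $\psi_r1_\bi$ are $0$, $2$ and
$-\cc_{i_r,i_{r+1}}$. The {\em words} of a module $V$ are the $\bi$ with
$1_\bi V\neq0$.

Any choice of a reduced expression for each $w\in\Si_N$ defines products
$\psi_w$. The {\em basis theorem} \cite[Theorem 2.5]{KL}, \cite[Theorem 3.7]{Ro}
says that the elements $\psi_wy_1^{a_1}\cdots y_N^{a_N}1_\bi$ form a $\kk$-basis
of $R_\theta$. Let $F_m$ be the span of the products of generators in which at
most $m$ factors are $\psi$'s. Up to terms with fewer such factors, the $\psi_r$
permute the $y_t$, satisfy the braid relations, and square to zero. So $F_m$ is
spanned by the basis elements with $\ell(w)\leq m$, and $\psi_w$ is independent
of the reduced expression modulo $F_{\ell(w)-1}$.

The {\em intertwiners} are defined by
$\varphi_r1_\bi:=(\psi_r(y_r-y_{r+1})+1)1_\bi$ if $i_r=i_{r+1}$, and
$\varphi_r1_\bi:=\psi_r1_\bi$ otherwise.

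\begin{Lemma}[{\cite[Lemma 1.3.1]{KKK}}]\label{LKKK}
The $\varphi_r$ satisfy the braid relations, and so define elements $\varphi_w$
for $w\in\Si_N$. Moreover:
\begin{enumerate}
\item $\varphi_wy_r=y_{w(r)}\varphi_w$, and
$\varphi_w\psi_r=\psi_{w(r)}\varphi_w$ if $w(r+1)=w(r)+1$;
\item $\varphi_{w^{-1}}\varphi_w1_\bi=
\prod_{a<b,\ w(a)>w(b)}\big(Q_{i_a,i_b}(y_a,y_b)+\de_{i_a,i_b}\big)1_\bi$.
\end{enumerate}
\end{Lemma}

\subsection{Semicuspidal modules}
An $R_{n\de}$-module is {\em semicuspidal} if, whenever one of its words is a
concatenation $\bi\bj$ with $\bi\in I^\theta$ and $\bj\in I^\eta$, the weight
$\theta$ is a sum of positive roots $\preceq\de$ and $\eta$ is a sum of positive
roots $\succeq\de$. The words of such modules are called {\em semicuspidal}. The
algebra $C_{n\de}$ is obtained from $R_{n\de}$ by setting $1_\bi=0$ for all other
words $\bi$.

Over a field, $\De_\de$ is the direct sum of the projective covers of the
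irreducible $C_\de$-modules, each of which can be placed in degree zero. Over a
general ring it is defined in \cite{KM} as
\begin{equation}\label{EDelta}
\De_\de:=C_\de1_\De,\qquad 1_\De:=\sum_{i\in I'}1_{\bb^i},
\end{equation}
where $\bb^i$ is a particular semicuspidal word ending in $i$. We allow any such
words. By Corollary~\ref{COne} below, the choice is immaterial and the two
definitions agree over a field.

\section{Zigzag algebras}

\subsection{The zigzag algebra and its Casimir element}
The algebra $\Zig$ has a basis consisting of orthogonal idempotents $e_i$
($i\in I'$) with sum $1$, elements $a^{i,j}\in e_i\Zig e_j$ of degree $1$ for
neighbors $i,j\in I'$, and elements $ce_i$. Here $c$ is central of degree $2$, and
\[
a^{i,j}a^{j,k}=\de_{i,k}\,ce_i,\qquad ca^{i,j}=0,\qquad c^2=0.
\]
Let $\tr:\Zig\to\kk$ be $1$ on each $ce_i$ and $0$ on the other basis elements.
The form $(p,q)\mapsto\tr(pq)$ is symmetric. The basis dual to
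$e_i,a^{i,j},ce_i$ is $ce_i,a^{j,i},e_i$, so the {\em Casimir element} is
\[
\Omega:=\sum_{i\in I'}(e_i\otimes ce_i+ce_i\otimes e_i)
+\sum_{i,j\in I',\ \cc_{ij}=-1}a^{i,j}\otimes a^{j,i}.
\]
Clearly ${}^s\Omega=\Omega$. We call $\omega\in\Zig\otimes\Zig$ {\em twisting} if
$\omega b={}^sb\,\omega$ for all $b\in\Zig\otimes\Zig$. The following is a
special case of a standard fact on symmetric algebras.

\begin{Lemma}\label{LCasimir}
There is no non-zero twisting element of degree $0$. The twisting elements of
degree $2$ are exactly the scalar multiples of $\Omega$.
\end{Lemma}
\begin{proof}
The map $p\otimes q\mapsto(v\mapsto p\tr(qv))$ is a linear isomorphism
$\Zig\otimes\Zig\to\End_\kk(\Zig)$ which lowers degrees by $2$ and sends $\Omega$
to the identity. If $\omega$ corresponds to $L$, the twisting conditions for
$b=1\otimes a$ and $b=a\otimes1$ read $L(av)=aL(v)$ and $L(v)a=L(va)$. So $\omega$
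is twisting if and only if $L$ is multiplication by a central element. Now $\Zig$
is zero in degree $-2$, and its central elements of degree $0$ are scalars since
$\Gamma'$ is connected.
\end{proof}

As $\Gamma'$ is a tree, we can choose signs $\xi_i$ ($i\in I'$) with
$\xi_i=-\xi_j$ for neighbors. The element $x:=\sum_i\xi_ice_i$ is central and
satisfies $x^2=0$ and $xa^{i,j}=0$. Direct multiplication gives
\begin{equation}\label{EOmega}
\Omega^2(e_i\otimes e_j)=|\cc_{ij}|\,ce_i\otimes ce_j
=\cc_{ij}(x\otimes x)(e_i\otimes e_j)\qquad(i,j\in I').
\end{equation}

\subsection{Affine zigzag algebras}
Let $A:=\kk[z]\otimes\Zig$ with $\deg z=2$, and
$A_n:=A^{\otimes n}=\kk[z_1,\dots,z_n]\otimes\Zig^{\otimes n}$. We write $c_r$ and
$x_r$ for $c$ and $x$ placed in the $r$th factor, and $\Omega_{r,r+1}$ for
$\Omega$ placed in the factors $r$ and $r+1$.

\begin{Definition}[\cite{KM}]
The {\em affine zigzag algebra} $\Zig_n^\aff$ is the free product of $A_n$ and
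$\kk\Si_n$, the latter in degree zero, modulo the relations
\begin{equation}\label{EAff}
s_rb={}^{s_r}b\,s_r\quad(b\in\Zig^{\otimes n}),\qquad
s_rz_t-z_{s_r(t)}s_r=(\de_{r,t}-\de_{r+1,t})\,\Omega_{r,r+1}.
\end{equation}
\end{Definition}

The relations give $A_ns_r\subseteq s_rA_n+A_n$, and therefore
\begin{equation}\label{ESpan}
\Zig_n^\aff=\sum_{w\in\Si_n}wA_n.
\end{equation}

\section{The minuscule imaginary stratum}

\subsection{Semicuspidal words}
For $\bi\in I^\de$ put $\ga_r=\ga_r(\bi):=\al_{i_r}+\dots+\al_{i_d}$, and define
\[
G:=\{\bi\in I^\de\mid i_1=0\text{ and }\ga_2,\dots,\ga_d\in\Phi'_+\}.
\]

\begin{Lemma}\label{LSemi}
An $R_\de$-module is semicuspidal if and only if all of its words lie in $G$.
\end{Lemma}
\begin{proof}
Let $\be\in\Phi'_+$. Convexity and induction on height give $\be\succ\de$. Since
$\de$ lies between $\be$ and $\de-\be$, we also have $\de-\be\prec\de$. In
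particular every positive root $\preceq\de$ involves $\al_0$. Now let
$\de=\theta+\eta$ with $\theta,\eta$ non-zero sums of simple roots. As $m_0=1$,
the weight $\theta$ is a sum of positive roots $\preceq\de$ if and only if it is
a single such root, that is, if and only if $\eta\in\Phi'_+$. In that case
$\eta\succ\de$.
\end{proof}

Call $s_r$ {\em admissible} for $\bi\in G$ if $r\leq d-2$ and
$\cc_{i_r,i_{r+1}}=0$.

\begin{Lemma}\label{LWords}
Let $\bi\in G$.
\begin{enumerate}
\item If $i_r=i_t$ with $r<t$, then $t\geq r+3$.
\item Let $r\leq d-2$. If $s_r$ is admissible for $\bi$, then $r>1$ and
$s_r\bi\in G$. Otherwise $i_r,i_{r+1}$ are neighbors and $s_r\bi\notin G$.
\item If $d>2$, then $i_{d-1},i_d$ are neighbors and $s_{d-1}\bi\in G$.
\item For each $i\in I'$ some word of $G$ ends in $i$. For each neighbor
$j\in I'$ of $i$, some word of $G$ ends in $ji$.
\item Any two words of $G$ with the same last letter are linked by a sequence of
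admissible transpositions.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (\ref{ERoot}) we have $(\ga_{r+1},\al_{i_r})=-1$, and so
$(\ga_r,\al_{i_r})=1$, for $1<r<d$.

(i) The letter $0$ occurs only once, so $r>1$. With $i:=i_r=i_t$ we have
$(\ga_t,\al_i)\geq1$ and $(\ga_{r+1},\al_i)=-1$. Each letter between the
positions $r$ and $t$ lowers the pairing by at most $1$, so there are at least
two of them.

(ii) If $r=1$, then $s_1\bi\notin G$ and
$\cc_{0,i_2}=(\de-\ga_2,\al_{i_2})=-1$. If $r>1$, then applying $s_r$ changes only
$\ga_{r+1}$, which becomes $\ga_{r+2}+\al_{i_r}$. Since
$(\ga_{r+2},\al_{i_r})=-1-\cc_{i_r,i_{r+1}}$, this is a root exactly when
$\cc_{i_r,i_{r+1}}=0$. Otherwise $\cc_{i_r,i_{r+1}}=-1$ by (i).

(iii) This holds because $\ga_{d-1}=\al_{i_{d-1}}+\al_{i_d}\in\Phi'_+$.

(iv) From any root in $\Phi'_+$ one can reach $\de-\al_0$ within $\Phi'_+$ by
adding simple roots. So every word in the letters $I'$ whose final segments all
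have weights in $\Phi'_+$ is a final segment of a word of $G$.

(v) We show by induction on $r<d$ that $\bi,\bj\in G$ are linked if they agree in
all positions $>r$. This is trivial for $r=1$. Let $r>1$. By induction we may
assume that $k:=i_r$ and $m:=j_r$ are distinct. With
$\ga:=\ga_{r+1}(\bi)=\ga_{r+1}(\bj)$, (\ref{ERoot}) gives
\[
-1\leq(\ga+\al_m,\al_k)=-1+\cc_{km}.
\]
Hence $\cc_{km}=0$ and $\ga+\al_k+\al_m\in\Phi'_+$. As in (iv), some $\bk\in G$
ends in $m\,k\,i_{r+1}\cdots i_d$. Then $s_{r-1}$ is admissible for $\bk$, and by
induction $\bk$ is linked to $\bi$ and $s_{r-1}\bk$ is linked to $\bj$.
\end{proof}

\subsection{\boldmath Description of the algebra $C_\de$}
For neighbors $i,j\in I'$ the sign $\eps_{ji}\xi_i$ is symmetric in $i$ and $j$.
So we can choose signs $\mu_{ij}$ with $\mu_{ij}\mu_{ji}=\eps_{ji}\xi_i$. Let
$E_{\bi,\bj}$ ($\bi,\bj\in G$) be matrix units of degree zero, and consider the
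algebra of matrices
\[
\Mat:=\bigoplus_{\bi,\bj\in G}e_{i_d}Ae_{j_d}\,E_{\bi,\bj}.
\]

\begin{Proposition}\label{PC}
The set of semicuspidal words in $I^\de$ is $G$. There is a graded isomorphism
$\rho:C_\de\to\Mat$ such that, for $\bi\in G$,
\begin{gather*}
\rho(1_\bi)=e_{i_d}E_{\bi,\bi},\qquad
\rho(y_r1_\bi)=(z-\de_{r,d}\,x)e_{i_d}E_{\bi,\bi},\\
\rho(\psi_r1_\bi)=\begin{cases}
e_{i_d}E_{s_r\bi,\bi}&\text{if $s_r$ is admissible for $\bi$;}\\
\mu_{i_{d-1},i_d}\,a^{i_{d-1},i_d}E_{s_r\bi,\bi}&\text{if $r=d-1$ and $d>2$;}\\
0&\text{otherwise.}
\end{cases}
\end{gather*}
\end{Proposition}
\begin{proof}
We first check that these formulas, with $\rho(1_\bi)=0$ for $\bi\notin G$,
define a homomorphism $R_\de\to\Mat$. It suffices to consider
(\ref{RDot})--(\ref{RBraid}) multiplied on the right by $1_\bi$ with $\bi\in G$.
By Lemma~\ref{LWords}(i), the right hand sides of (\ref{RDot}) and (\ref{RBraid})
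are then zero.

Relation (\ref{RDot}) holds because $xa^{i,j}=0$, and (\ref{RFar}) is clear. In
(\ref{RQuad}) with $r\leq d-2$, both sides go to $\rho(1_\bi)$ if $s_r$ is
admissible, and to $0$ otherwise. Let $r=d-1$. If $d>2$ and $\bi$ ends in $ji$,
the relation reads $\mu_{ij}\mu_{ji}a^{i,j}a^{j,i}=\eps_{ji}xe_i$, which holds by
the choice of signs. If $d=2$, it reads $0=-x^2$.

In (\ref{RBraid}) with $r<d-2$, both triple products go to the same matrix unit
if $\al_{i_r},\al_{i_{r+1}},\al_{i_{r+2}}$ are pairwise orthogonal, and to $0$
otherwise. Let $r=d-2$ and let $\bi$ end in $ijk$. Then
$\psi_{d-2}\psi_{d-1}\psi_{d-2}1_\bi$ goes to $0$, since its leftmost factor
transposes the neighbors $j$ and $k$. The other product goes to $0$ or to a
matrix with the single entry $\pm a^{i,j}a^{j,k}$, and this vanishes as $i\neq k$.

Now $\Mat$ is an $R_\de$-module whose set of words is $G$. By Lemma~\ref{LSemi},
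$G$ is the set of semicuspidal words, and $\rho$ factors through $C_\de$. By
Lemma~\ref{LWords}(v), the image contains $e_{i_d}E_{\bi,\bj}$ whenever
$i_d=j_d$. It also contains $z$ and $x$, and by Lemma~\ref{LWords}(iv) it contains
each $a^{j,i}$ in some matrix position. So $\rho$ is surjective.

For injectivity we work in $C_\de$, where Lemma~\ref{LWords}(i) gives
\begin{equation}\label{ESlide}
y_t\psi_r=\psi_ry_{s_r(t)}\qquad\text{for all }r,t.
\end{equation}
We claim that $y_1=\dots=y_{d-1}$. Suppose that $y_r=y_1$ for some $r\leq d-2$,
and let $\bi\in G$. If $s_r$ is not admissible for $\bi$, then
$\pm(y_r-y_{r+1})1_\bi=\psi_r1_{s_r\bi}\psi_r=0$. If it is admissible, then $r>1$
and $(y_{r+1}-y_1)1_\bi=\psi_r(y_r-y_1)\psi_r1_\bi=0$. This proves the claim.

Put $\bar y:=y_1-y_d$. It commutes with $\psi_r$ for $r\leq d-2$. Also
$\psi_{d-1}\bar y=0$: for $d>2$ the left hand side is $(y_1-y_{d-1})\psi_{d-1}$,
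and for $d=2$ we have $\psi_1=0$. Finally $\bar y^2=0$, since
$\bar y1_\bi=\pm\psi_{d-1}^21_\bi$ for $d>2$, and $\bar y^2=-\psi_1^2$ for $d=2$.

Choose for each $w\in\Si_d$ a reduced expression containing $s_{d-1}$ at most
once. If $\psi_w1_\bi\neq0$, then all the intermediate words lie in $G$. So no two
equal letters are transposed, and $w$ is determined by $\bi$ and $\bj:=w\bi$.
Hence a non-zero space $1_\bj C_\de1_\bi$ is spanned by the elements
$\psi_wy_1^a\bar y^b1_\bi$ with $a\geq0$, $b\in\{0,1\}$, and a single $w$. If
$s_{d-1}$ does not occur in $w$, these go to the linearly independent elements
$z^ax^be_{i_d}E_{\bj,\bi}$. If it does occur, those with $b=1$ are zero, and the
others go to the linearly independent elements $\pm z^aa^{j_d,i_d}E_{\bj,\bi}$.
Thus $\rho$ is injective.
\end{proof}

\begin{Corollary}\label{COne}
Up to isomorphism, the graded module $C_\de1_\bi$ ($\bi\in G$) depends only on
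$i_d$. Over a field, the $C_\de1_{\bb^i}$ ($i\in I'$) are the projective covers of
the irreducible $C_\de$-modules. There is a graded isomorphism
$1_\De C_\de1_\De\cong A$ under which
\[
1_{\bb^i}\mapsto e_i,\qquad y_r1_\De\mapsto z\quad(r<d),\qquad y_d1_\De\mapsto z-x.
\]
\end{Corollary}
\begin{proof}
The algebra $\Mat$ is non-negatively graded, and its degree zero part is a
product of full matrix algebras over $\kk$, one for each last letter $i\in I'$.
This gives the first two statements, and the third is read off from
Proposition~\ref{PC}.
\end{proof}

From now on we identify $1_\De C_\de1_\De$ with $A$ in this way.

\section{The higher imaginary strata}

\subsection{\boldmath Endomorphisms of $\De_\de^{\circ n}$}
Put $R:=R_{n\de}$. Concatenation of words identifies $P:=R_\de^{\otimes n}$ with a
parabolic subalgebra of $R$, whose identity element we denote by $1_P$. By
definition, $\De_\de^{\circ n}=R1_P\otimes_P\De_\de^{\boxtimes n}$. Let
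$\mathscr D$ be the set of shortest representatives of the left cosets of
$\Si_d\times\dots\times\Si_d$ in $\Si_{nd}$. The basis theorem gives
\begin{equation}\label{EPar}
R1_P=\bigoplus_{g\in\mathscr D}\psi_gP,\qquad
F_m1_P\subseteq\bigoplus_{g\in\mathscr D,\ \ell(g)\leq m}\psi_gP.
\end{equation}
For $w\in\Si_n$, let $\hat w\in\mathscr D$ permute the $n$ consecutive blocks of
size $d$ according to $w$. Then $\ell(\hat w)=d^2\ell(w)$.

Let $e:=1_\De^{\otimes n}\in P$. Let $f\in P$ be the sum of the idempotents
$1_{\bi^1\cdots\bi^n}$ for which $\bi^1,\dots,\bi^n\in I^\de$ do not all lie in
$G$. Define
\[
H_n:=e(R/RfR)e.
\]
As $P/PfP=C_\de^{\otimes n}$, we have a homomorphism $A_n\to H_n$. The element
$\psi_{\hat w}$ commutes with $e$, and $\sigma_w:=\psi_{\hat w}e\in H_n$ has
degree $0$ because $(\de,\de)=0$. The next lemma is the usual Mackey argument,
cf.\ \cite[\S6.1]{KM}.

\begin{Lemma}\label{LMackey}
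We have $\End_R(\De_\de^{\circ n})^\op\cong H_n$. The elements $\sigma_w$
($w\in\Si_n$) form a basis of $H_n$ as a right $A_n$-module. For $k\geq1$, the
image of $eF_{kd^2-1}e$ in $H_n$ lies in
$H_n^{<k}:=\bigoplus_{\ell(w)<k}\sigma_wA_n$.
\end{Lemma}
\begin{proof}
Let $M:=\De_\de^{\circ n}=Re/RfPe$. By (\ref{EPar}),
$M=\bigoplus_{g\in\mathscr D}\psi_g\otimes\De_\de^{\boxtimes n}$, and the words of
the summand indexed by $g$ are shuffles, according to $g$, of $n$ words from $G$.
Suppose that the first $d$ letters of such a shuffle have weight $\de$. They are
made up of initial segments of the $n$ words, and each non-empty segment contains
the letter $0$. Since $m_0=1$, they make up exactly one of the $n$ words.
Repeating the argument, we see that
\[
1_PM=\bigoplus_{w\in\Si_n}\psi_{\hat w}\otimes\De_\de^{\boxtimes n}
\qquad\text{and}\qquad fM=0.
\]
The second equality gives $RfRe=RfPe$, so $M=(R/RfR)e$ and
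$\End_R(M)^\op\cong eM=H_n$. The first gives
$eM=\bigoplus_w\psi_{\hat w}\otimes e\De_\de^{\boxtimes n}$, which is the second
statement. The last statement now follows from (\ref{EPar}).
\end{proof}

In particular $A_n$ is a subalgebra of $H_n$. Both $R/RfR$ and $\Zig_n^\aff$ have
presentations with integer coefficients, so $H_n$ and $\Zig_n^\aff$ are obtained
from their versions over $\Z$ by extending scalars. It is therefore enough to
prove $H_n\cong\Zig_n^\aff$ for $\kk=\Z$, which we assume in
\S\S\ref{SSInt} and \ref{SSRes}.

\subsection{The normalized intertwiner}\label{SSInt}
Let $n=2$, and put $\sigma:=\sigma_s$ and $u:=z_1-z_2$. Thus
$H_2=A_2\oplus\sigma A_2$. Let $A_2':=A_2[u^{-1}]\supseteq A_2$, so that
${}^su=-u$. We use the elements
\[
\varphi:=\varphi_{\hat s}e\in H_2,\qquad
D:=e\sum_{\bi,\bj\in G}\ \prod_{a,b:\ i_a=j_b}(y_a-y_{d+b})\,1_{\bi\bj}\in A_2.
\]
Each product in $D$ has $\kappa:=\sum_im_i^2$ factors, so
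${}^sD=(-1)^\kappa D$. By (\ref{ESlide}), the sum is central in
$C_\de\otimes C_\de$, and hence $D$ is central in $A_2$. By Corollary~\ref{COne},
$D\equiv u^\kappa$ modulo the nilpotent ideal generated by $x_1$ and $x_2$. So $D$
is invertible in $A_2'$.

The element $\varphi$ is homogeneous of degree $2\kappa$, and
\begin{equation}\label{EPhi}
\varphi b={}^sb\,\varphi\quad(b\in A_2),\qquad \varphi\in\sigma D+A_2.
\end{equation}
Indeed, the first statement follows from Lemma~\ref{LKKK}(i). For the second,
note that $\hat s$ crosses each position $a\leq d$ with each position $d+b$
exactly once. Expanding the $\varphi_r$ and moving the polynomials to the right
gives
\[
\varphi_{\hat s}1_{\bi\bj}\equiv
\psi_{\hat s}\prod_{a,b:\ i_a=j_b}(y_a-y_{d+b})\,1_{\bi\bj}\pmod{F_{d^2-1}},
\]
and we apply Lemma~\ref{LMackey}.

By (\ref{EPhi}) we have $(\sigma u^2-u^2\sigma)D=\varphi u^2-u^2\varphi=0$. As
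$H_2$ is a free right $A_2$-module, it follows that $u^2$ is central in $H_2$, and
also that it is not a zero divisor. Inverting it, we embed $H_2$ into the graded
algebra $H_2'=A_2'\oplus\sigma A_2'$, in which
\begin{equation}\label{ECap}
H_2\cap A_2'=A_2.
\end{equation}
The {\em normalized intertwiner} $\tau:=\varphi D^{-1}\in H_2'$ has degree $0$,
and (\ref{EPhi}) becomes
\begin{equation}\label{ETau}
\tau b={}^sb\,\tau\quad(b\in A_2'),\qquad \sigma-\tau\in A_2'.
\end{equation}

\begin{Lemma}\label{LSquare}
We have $\tau^2=1-\Omega^2/u^2$.
\end{Lemma}
\begin{proof}
Since ${}^sD=(-1)^\kappa D$, we have $\tau^2=(-1)^\kappa\varphi^2D^{-2}$. Fix
$i,j\in I'$ and put $\bi:=\bb^i$, $\bj:=\bb^j$, so that
$1_{\bi\bj}=e_i\otimes e_j$. By Lemma~\ref{LKKK}(ii),
\[
\varphi^21_{\bi\bj}=\prod_{a,b:\ i_a\neq j_b}
\eps_{i_a,j_b}(y_a-y_{d+b})^{-\cc_{i_a,j_b}}\,1_{\bi\bj}.
\]
By (\ref{ESigns}), the product of the signs is $-1$ raised to the power
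$\sum_{k<t}\cc_{kt}m_km_t=\frac12(\de,\de)-\kappa=-\kappa$. Therefore
\[
\tau^21_{\bi\bj}=\prod_{a,b=1}^d(y_a-y_{d+b})^{-(\al_{i_a},\al_{j_b})}\,1_{\bi\bj}.
\]
By Corollary~\ref{COne}, only four different factors occur. We list them with
their total exponents:
\[
\begin{array}{c|c|l}
&y_a-y_{d+b}&\text{total exponent}\\ \hline
a<d,\ b<d&u&-(\de-\al_i,\de-\al_j)=-\cc_{ij}\\
a=d,\ b<d&u-x_1&-(\al_i,\de-\al_j)=\cc_{ij}\\
a<d,\ b=d&u+x_2&-(\de-\al_i,\al_j)=\cc_{ij}\\
a=d,\ b=d&u-x_1+x_2&-(\al_i,\al_j)=-\cc_{ij}
\end{array}
\]
Since $x_1^2=x_2^2=0$, their product is
\[
\left(\frac{(u-x_1)(u+x_2)}{u(u-x_1+x_2)}\right)^{\cc_{ij}}
=\left(1-\frac{x_1x_2}{u^2}\right)^{\cc_{ij}}
=1-\cc_{ij}\frac{x_1x_2}{u^2}.
\]
It remains to compare with (\ref{EOmega}).
\end{proof}

\subsection{The residue}\label{SSRes}
We now remove the pole of $\tau$.

\begin{Proposition}\label{PS}
There are a sign $\la$ and a degree zero element $h\in\Zig\otimes\Zig$ such that
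$S:=\la(\sigma-h)\in H_2$ satisfies
\[
S^2=1,\qquad Sb={}^sb\,S\quad(b\in\Zig\otimes\Zig),\qquad
Sz_1-z_2S=\Omega=z_1S-Sz_2.
\]
\end{Proposition}
\begin{proof}
Let $\eta:=\sigma-\tau$, a degree zero element of $A_2'$. By (\ref{ETau}) and
(\ref{ECap}),
\begin{equation}\label{EEta}
\eta b-{}^sb\,\eta=\sigma b-{}^sb\,\sigma\in H_2\cap A_2'=A_2\qquad(b\in A_2).
\end{equation}
Taking $b=z_1$ shows that $u\eta\in A_2$. As $u\eta$ has degree $2$ and
$A_2=\Z[u,z_2]\otimes\Zig\otimes\Zig$, we can write
\[
u\eta=\omega_2+z_2\omega_0+uh,
\]
where $\omega_2\in\Zig\otimes\Zig$ has degree $2$ and
$\omega_0,h\in\Zig\otimes\Zig$ have degree $0$. For $b\in\Zig\otimes\Zig$,
(\ref{EEta}) says that $(u\eta)b-{}^sb\,(u\eta)\in uA_2$. Setting $u=0$ and
comparing coefficients of the powers of $z_2$, we find that $\omega_2$ and
$\omega_0$ are twisting. By Lemma~\ref{LCasimir}, $\omega_0=0$ and
$\omega_2=\la\Omega$ for some $\la\in\Z$. Thus
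\[
\sigma-h=\tau+\la\Omega/u.
\]

We have ${}^s(\Omega/u)=-\Omega/u$, so $\tau$ anticommutes with $\Omega/u$. By
Lemma~\ref{LSquare},
\[
(\sigma-h)^2=\tau^2+\la^2\Omega^2/u^2=1+(\la^2-1)\,\Omega^2/u^2.
\]
The left hand side lies in $H_2$, so (\ref{ECap}) forces $(\la^2-1)\Omega^2=0$.
By (\ref{EOmega}), $\Omega^2$ is a non-zero element of a free $\Z$-module. Hence
$\la=\pm1$ and $S^2=1$. The other relations are immediate from
$S=\la\tau+\Omega/u$, (\ref{ETau}) and the fact that $\Omega$ is twisting.
\end{proof}

\subsection{Proof of the main theorem}
Let $n$ be arbitrary. For $1\leq r<n$, the parabolic embedding
$R_\de^{\otimes(r-1)}\otimes R_{2\de}\otimes R_\de^{\otimes(n-r-1)}\to R_{n\de}$
induces a homomorphism $A_{r-1}\otimes H_2\otimes A_{n-r-1}\to H_n$. Let
$S_r\in H_n$ be the image of $1\otimes S\otimes1$. It has degree $0$. Over an
arbitrary $\kk$ we define $S_r$ by extending scalars.

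\begin{Theorem}\label{TMain}
Over any commutative unital ring $\kk$, there is an isomorphism of graded
algebras
\[
\Zig_n^\aff\longrightarrow H_n\cong\End_{R_{n\de}}(\De_\de^{\circ n})^\op
\]
which is the identity on $A_n$ and sends $s_r$ to $S_r$.
\end{Theorem}
\begin{proof}
We may assume that $\kk=\Z$. By Proposition~\ref{PS}, the $S_r$ satisfy the
relations (\ref{EAff}) and $S_r^2=1$. For $|r-t|>1$ the elements $S_r$ and $S_t$
involve disjoint sets of positions, so they commute.

The element $S_r$ is represented in $eRe$ by $\la\psi_{\hat s_r}e$ plus a linear
combination of idempotents $1_\bi$. So for any reduced expression
$w=s_{r_1}\cdots s_{r_k}$, the product $S_{r_1}\cdots S_{r_k}$ is represented by
$\la^k\psi_{\hat w}e$ modulo $eF_{kd^2-1}e$. By Lemma~\ref{LMackey},
\begin{equation}\label{ETri}
S_{r_1}\cdots S_{r_k}\in\la^k\sigma_w+H_n^{<k}.
\end{equation}
Fix one reduced expression for each $w$, and denote the product by $S_w$. By
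(\ref{ETri}), the $S_w$ form a basis of $H_n$ as a right $A_n$-module, and
$H_n^{<k}=\bigoplus_{\ell(w)<k}S_wA_n$.

We now check the braid relation. Let $v:=s_rs_{r+1}s_r$ and
$X:=S_rS_{r+1}S_r-S_{r+1}S_rS_{r+1}$. By (\ref{ETri}),
$X=\sum_{\ell(w)<3}S_wX_w$ with $X_w\in A_n$ of degree $0$. By (\ref{EAff}) we
have $Xc_t=c_{v(t)}X$ and $c_{v(t)}S_w=S_wc_{w^{-1}v(t)}$, whence
\[
X_w\,(c_t-c_{w^{-1}v(t)})=0\qquad(\ell(w)<3,\ 1\leq t\leq n).
\]
As $w\neq v$, we can choose $t$ with $t':=w^{-1}v(t)\neq t$. The degree zero part
of $A_n$ is spanned by the elements $e_{i_1}\otimes\dots\otimes e_{i_n}$, and
their products with $c_t-c_{t'}$ are linearly independent. So all $X_w$ are zero,
and $X=0$.

We have obtained a graded homomorphism $\Zig_n^\aff\to H_n$. It sends
$\sum_wwb_w$ to $\sum_wS_wb_w$ for all $b_w\in A_n$. By (\ref{ESpan}), and because
the $S_w$ form a basis, it is bijective.
\end{proof}

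\begin{Remark}
The anti-automorphism of $R_{n\de}$ fixing the generators also fixes $e$ and $f$.
So $H_n\cong H_n^\op$, and the theorem holds equally without the superscript
``op''. The proof also shows that the sum (\ref{ESpan}) is direct with each
summand free of rank one, which recovers the basis theorem of \cite{KM} for
$\Zig_n^\aff$.
\end{Remark}

\begin{Corollary}\label{CMorita}
Let $\kk$ be a field whose characteristic is zero or greater than $n$. Then
$C_{n\de}$, and hence its basic algebra $B_{n\de}$, is graded Morita equivalent to
$\Zig_n^\aff$.
\end{Corollary}
\begin{proof}
Under this assumption, $\De_\de^{\circ n}$ is a projective generator of the
category of finitely generated graded $C_{n\de}$-modules
\cite[Lemma 6.22]{KMStrat}. Now apply Theorem~\ref{TMain}.
\end{proof}

\end{document}
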